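# THE ORIENTATIONAL PEAK OF WEAKLY ANISOTROPIC HARD ELLIPSOIDS IN THEIR GLASSY PHASE

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical solutions of the molecular mode-coupling equations for hard ellipsoids show an orientational peak in the quadrupolar and the center of mass spectra. We derive this peak and its complete line shape from the nonlinear, frictionless equations in the limit $\varepsilon=|x_0-1|\to0$, where $x_0$ is the aspect ratio. The proof holds in the glass, for arbitrary finite cut-offs. Every even $l\ge2$ has a line at the free-rotor frequency $\Omega_l$, whose weight is the Lamb–Mössbauer factor of hard spheres. Its width is of first order in $\varepsilon$, and its shape solves a closed algebraic equation. Prolate and oblate particles have mirror-image lines. The $l=2$ line appears in the compressibility spectrum with height and width of order $\varepsilon$. We determine this profile and prove that it is nonzero for almost every moment of inertia.

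## 1. Introduction

Mode-coupling theory (MCT) for linear molecules [1,2] predicts the coupled dynamics of translations and rotations from the static structure. Latz, Letz, Schilling and Theenhaus [3] solved its equations numerically for hard ellipsoids, using $l\le2$ and thirty wave numbers. They found an orientational peak in the compressibility spectrum, even at $x_0=1.1$. At that aspect ratio its quadrupolar partner is narrow and hardly moves with density, and they interpreted it as nearly free rotation. Similar peaks for dipolar spheres [4] and for $x_0=1.8$ [5] were attributed to medium-range orientational order.

Related work has treated a weakly hindered probe molecule [6], simulations of ellipsoids [7] and the rotational band of jammed packings [8]. For the MCT equations, existence, uniqueness and positivity of solutions are known [9,10]. So is the existence of long-time limits in the presence of friction [11]. To our knowledge, the weight, width and shape of the peak at weak anisotropy have not been derived. Perturbation theory of finite order cannot give the shape, because the line forms on the time scale $1/\varepsilon$.

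We solve this problem by controlling the full equations on that time scale. Three earlier ideas are used:

- The arrested part of a correlator is subtracted as in Götze's covariance argument [12].
- Products of an arrested and a moving mode dominate the kernel, as in the stiff-glass approximation of Götze and Mayr [13]. Here this dominance is proved, and the glass need not be stiff.
- Stability is deduced from the dissipative part of a self-consistency equation, as for the Dyson equations of random matrix theory [14].

Section 2 sets up the equations and treats spheres. Section 3 states and proves the results for ellipsoids. Section 4 discusses their meaning and limits.

## 2. Equations of motion: ellipsoids and spheres

### 2.1 Equations and assumptions

The mass, the transverse diameter and $k_BT$ are set to one. The moment of inertia is $I$, and $\Omega_l=\sqrt{l(l+1)/I}$. The sign of $x_0-1$ is fixed.

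Let $y_\lambda(\mathbf e)$, $\lambda=(l,m)$, be real spherical harmonics with even $l\le l_{co}$, orthonormal for the average over the sphere. This average is denoted by a bar, and $\lambda=0$ means $(0,0)$. The correlator $\mathbf S(\mathbf q,t)$ of the densities $\sum_n e^{i\mathbf q\cdot\mathbf x_n}y_\lambda(\mathbf e_n)$ is a real symmetric matrix. With $\mathbf c=1-\mathbf S^{-1}(\mathbf q,0)$ and $\mathbf k+\mathbf p=\mathbf q$, the vertices of [1] for the channels $\alpha=T,R$ are

$$
V^\alpha_{\lambda;\lambda_1\lambda_2}=\sum_{\lambda'}\overline{y_\lambda y_{\lambda'}y_{\lambda_2}}\;u^\alpha\,c_{\lambda'\lambda_1}(\mathbf k)+(\mathbf k,\lambda_1\leftrightarrow\mathbf p,\lambda_2),
$$

$$
u^T=\hat{\mathbf q}\cdot\mathbf k,\qquad u^R=\frac{l(l+1)+l'(l'+1)-l_2(l_2+1)}{2\sqrt{l(l+1)}} .\tag{1}
$$

As in [3], wave numbers take finitely many positive values. The sum $N^{-1}\sum_{\mathbf k+\mathbf p=\mathbf q}$ becomes a quadrature $\sum'$. It runs over triangles $(q,k,p)$ with nonnegative weights symmetric in $k,p$, and includes the average over the azimuth of $\mathbf k$ about $\mathbf q$. All functions of $\mathbf q$ are rotation covariant, so they form finite-dimensional spaces.

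Write $\mathbf S(\mathbf q,0)=AA^\top$, where $A$ is block lower triangular with respect to $l=0$ and $l\ge2$ and has positive definite diagonal blocks. Put $\Phi=A^{-1}\mathbf S(\mathbf q,t)A^{-\top}$. Then $\Phi_{00}$ is the normalized center of mass correlator. With $\hat\Phi(s)=\int_0^\infty e^{-st}\Phi\,dt$, the equations of [3] read

$$
\hat\Phi=(H^{-1})_{\rho\rho},\qquad H=s+iW+\hat m,\qquad m=\tfrac12{\sum}'\,\tilde V\,[\Phi(\mathbf k,t)\otimes\Phi(\mathbf p,t)]\,\tilde V^\top .\tag{2}
$$

The rows of $H$ are labelled by $\rho\lambda$, $T\lambda$ and, for $l\ge2$, $R\lambda$. The kernel $m$ acts on $T$ and $R$ only, with $\tilde V^T=V^T[A(\mathbf k)\otimes A(\mathbf p)]$ and $\tilde V^R=I^{-1/2}V^R[A(\mathbf k)\otimes A(\mathbf p)]$. The symmetric matrix $W$ has the nonzero blocks $W_{T\rho}=qA^{-\top}$, $W_{R\rho}=\mathrm{diag}(\Omega_l)A^{-\top}$ and their transposes.

These equations have a unique solution, which is a positive definite function of time [10]. We recall the construction. If $\Phi$ is positive definite, so is $m$. Then $H^{-1}$ is the transform of a positive definite function of norm at most one. The identity $\delta(H^{-1})=-H^{-1}\delta\hat m\,H'^{-1}$ therefore gives a Volterra estimate. It shows that the iteration $\Phi\to m\to\Phi$ converges on bounded time intervals, where the solution depends differentiably on the input. Both $\Phi$ and $\dot\Phi$ are bounded for all times.

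We make three assumptions.

**(A) Static input.** We have $\mathbf S(\mathbf q,0)=\mathrm{diag}(S(q),1,\dots,1)+\varepsilon\mathbf S^{(1)}+O(\varepsilon^2)$, and $\mathbf S^{(1)}$ has only the blocks $(l,l')=(0,0),(0,2),(2,0)$.

This is the first-order structure of hard ellipsoids [15]. It arises because the first-order contact distance is a sum of one-particle terms with $l\le2$. We put $c=1-1/S$ and define a row vector $g$ and a scalar $\gamma$ by

$$
c_{0,2m}=\varepsilon g_m(\mathbf q)+O(\varepsilon^2),\qquad \sum_mg_m(\mathbf q)y_{2m}(\mathbf e)=\gamma(q)P_2(\hat{\mathbf q}\cdot\mathbf e).
$$

Passing from prolate to oblate particles reverses the sign of $\gamma$. The density and $I$ may depend smoothly on $\varepsilon$. The resulting factor $1+O(\varepsilon)$ in $\sum'$ is absorbed in $\tilde V$.

**(B) Grid.** Equilateral triangles have positive weight, and no grid point is a zero of $c$ or $\gamma$.

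At $\varepsilon=0$ the only vertices, up to exchange of the two legs, are $\tilde V^T_{\lambda;0\lambda}=v_l$, where

$$
v_0=\sqrt{S(k)S(p)}\;\hat{\mathbf q}\cdot[\mathbf k\,c(k)+\mathbf p\,c(p)],\qquad v_l=v=\sqrt{S(k)}\;\hat{\mathbf q}\cdot\mathbf k\,c(k)\quad(l\ge2).
$$

Put $\omega_0=q/\sqrt{S(q)}$, and $\omega_l=q$ for $l\ge2$. The Debye–Waller factor $f$ and the Lamb–Mössbauer factor $f^s$ of the spheres are the largest solutions in $[0,1)$ of [12]

$$
\frac{\omega_0^2f}{1-f}=\tfrac12{\sum}'v_0^2f(k)f(p),\qquad \frac{q^2f^s}{1-f^s}={\sum}'v^2f(k)f^s(p).\tag{3}
$$

We write $f_0=f$, and $f_l=f^s$ for $l\ge2$. We also define

$$
\nu_l^2=\frac{\omega_l^2}{1-f_l},\qquad\langle\,\cdots\rangle={\sum}'f(k)\cdots,\qquad(\mathcal C_{ll'}X)(\mathbf q)=\langle v_lv_{l'}X(\mathbf p)\rangle .
$$

**(C) Glass.** We have $f>0$ and $f^s>0$, and the stability matrix $(1-f)^2\omega_0^{-2}\mathcal C_{00}$ has spectral radius below one.

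This describes the ordinary hard sphere glass. The spectral radius never exceeds one, and it equals one only at glass transition singularities [12].

Equation (1) and assumption (A) give the structural property

$$
\tilde V^R_{\lambda;\lambda_1\lambda_2},\ \tilde V^T_{0;\lambda_1\lambda_2}=O(\varepsilon^2)\qquad\text{if }\lambda_1\ne0\text{ and }\lambda_2\ne0.\tag{4}
$$

They also give, up to $O(\varepsilon^2)$,

$$
\tilde V^R_{lm;0,lm'}=2\varepsilon\Gamma_{mm'},\qquad \Gamma=\frac{3\gamma(k)\sqrt{S(k)}}{2\sqrt{I\,l(l+1)}}\,Q(\hat{\mathbf k}),\qquad Q_{mm'}(\hat{\mathbf k})=\overline{y_{lm}P_2(\hat{\mathbf k}\cdot\mathbf e)y_{lm'}},
$$

$$
\tilde V^T_{0;0,2m}=\varepsilon w_m,\quad \tilde V^R_{2m;00}=\varepsilon\Omega_2\sqrt{S(k)S(p)}\,[g(\mathbf k)+g(\mathbf p)]_m,\quad W_{T0,\rho2m}=-\varepsilon qg_m(\mathbf q),\tag{5}
$$

where $w=\sqrt{S(k)}\,[\hat{\mathbf q}\cdot\mathbf k\,g(\mathbf k)+\hat{\mathbf q}\cdot\mathbf p\,g(\mathbf p)]$. The three entries in (5) are $O(\varepsilon^2)$ if 2 is replaced by $l\ge4$.

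### 2.2 Spheres

At $\varepsilon=0$ the iteration preserves the form $\Phi_{\lambda\lambda'}=\delta_{\lambda\lambda'}\phi_l(q,t)$. The solution is therefore diagonal, as expected in [3]. It obeys

$$
\hat\phi_l=\Big[\sigma_l+\frac{\omega_l^2}{s+\hat m_l}\Big]^{-1},\qquad\sigma_l=s+\frac{\Omega_l^2}{s}.
$$

Write

$$
\phi_l=f_l\cos\Omega_lt+X_l.\tag{6}
$$

By (3), $m_l=f_l\nu_l^2\cos\Omega_lt+\mathcal C_{ll}X_l+r_l$. Here $r_0=\frac12\sum'v_0^2X_0(k)X_0(p)$, and $r_l=\sum'v^2X_0(k)\phi_l(p)$ for $l\ge2$. Substitution gives

$$
\hat X_l=\frac{(1-f_l)z_l}{\sigma_lz_l+\nu_l^2},\qquad z_l=s+\mathcal C_{ll}\hat X_l+\hat r_l.\tag{7}
$$

The $\rho T$ element of $H^{-1}$ is $-ia_l$, where $a_l=\omega_l/(\sigma_lz_l+\nu_l^2)$.

**Proposition 1.** *The functions $X_l$ are positive definite and integrable. On $\mathrm{Re}\,s\ge0$, $a_l$ is bounded and $\mathrm{Re}\,z_l>0$. The operator $1-a_l(s)a_{l'}(s')\mathcal C_{ll'}$ is invertible for all $s,s'$ in this closed half-plane.*

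*Proof.* Start the iteration from $\phi_l=\cos\Omega_lt$. If the $X_l$ are positive definite, then $\mathrm{Re}\,z_l>0$. The next iterate $(1-f_l)/(\sigma_l+\nu_l^2/z_l)$ is then again the transform of a positive definite function. This property passes to the limit.

The following steps are carried out first for $l=0$, and then for $l\ge2$. In the second case we thus already know that $r_l\in L^1$ and $tr_l\in L^2$. We drop the index $l$ where possible. Throughout, $K$ denotes constants.

*Step 1: the spectrum of $X$ has a density.* Equation (7) implies

$$
\mathrm{Re}\,\hat X\ge|a|^2(\mathcal C\,\mathrm{Re}\,\hat X+\mathrm{Re}\,\hat r).\tag{8}
$$

The diagonal of $\mathcal C$ is positive by (B), so $a$ is bounded. Hence $\sigma\hat X=(1-f_l)(1-\nu^2a/\omega_l)$ is bounded. The spectral measure of $X$ is therefore absolutely continuous, except for a possible term $x\cos\Omega t$ with $x\geq0$. If this term is present, letting $s\to i\Omega$ horizontally shows that $f_l+x$ solves (3). Maximality gives $x=0$. Thus $X$ has a spectral density $n_l(q,\omega)$, and $X(t)\to0$.

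*Step 2: $\mathrm{Re}\,\hat r$ has a positive lower bound on bounded sets.* Fix $q$. By (B), the spectrum of $r_l$ dominates a positive multiple of $n_0*n_l$, which is lower semicontinuous. Since $n_0$ is even and nonzero, $n_0*n_0>0$ on some interval $(-\delta,\delta)$.

The boundary values of the bounded analytic function $a$ are nonzero almost everywhere. So (8) gives $n_0>0$ almost everywhere on that interval, and then $n_0*n_0>0$ on $(-2\delta,2\delta)$. By induction, $n_0>0$ almost everywhere.

For $l\ge2$, the term $X_0\phi_l$ in $r_l$ and (8) then give $n_l>0$ almost everywhere. Hence $n_0*n_l>0$ everywhere. Taking the Poisson integral proves the claim.

*Step 3: $\hat X$ is bounded.* Only a neighborhood of $s=i\Omega$ needs attention. There $\sigma\hat r\to0$, which is clear for $l\ge2$. For $l=0$, the function $s\hat r$ is a constant plus a sum of convolutions of $n_0\in L^1$ with the bounded functions $s\hat X-X(0)$. It is therefore continuous up to the boundary. It vanishes at $s=0$ because $r(t)\to0$.

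By (7), each limit point $Y$ of $\sigma\hat X$ at $i\Omega$ satisfies $Y(\mathcal CY+\nu^2)=(1-f_l)\mathcal CY$. The solution $Y=0$ is isolated, because $(1-f_l)\nu^{-2}\mathcal C$ has spectral radius below one. For $l=0$ this is (C). For $l\ge2$ it holds because the matrix maps $f^s$ to $(1-f^s)f^s$. The set of limit points is connected and contains 0, so $\sigma\hat X\to0$.

Thus $\sigma z\to0$, and (7) gives $\max_q|\hat X|\le K(1+\max_q|\hat r|)$ near $i\Omega$. This settles $l\ge2$.

For $l=0$, let $B_\eta$ be the supremum of $|\hat X|$ over $q$ and $\mathrm{Re}\,s\ge\eta>0$. Split the integrals $\int n_0(\omega)\hat X(s-i\omega)\,d\omega$ at $|\omega-\mathrm{Im}\,s|=\delta$. This gives $|\hat r|\le o(1)B_\eta+K/\delta$ as $\delta\to0$, uniformly in $s$. So $B_\eta$ is bounded independently of $\eta$.

*Step 4: stability.* The positive vector $h=\mathcal C\,\mathrm{Re}\,\hat X+\mathrm{Re}\,\hat r$ is bounded, and (8) gives $\mathcal C|a|^2h\le h-\mathrm{Re}\,\hat r$. Together with Step 2 and $a=O(s^{-2})$ at infinity, this shows that the spectral radius of $|a|^2\mathcal C$ is uniformly below one. It also shows that $(1-a^2\mathcal C)^{-1}$ is uniformly bounded.

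*Step 5: decay.* Differentiating (7) gives

$$
(1-a^2\mathcal C)\,\partial_s\hat X=a^2\partial_s\hat r+\big[a^2-(\partial_s\sigma)\hat X^2/(1-f_l)\big].
$$

The bracket is bounded and $O(s^{-2})$ at infinity. Plancherel's theorem gives $\|e^{-\eta t}tX\|_2\le K+K\|e^{-\eta t}tr\|_2$, uniformly in $\eta>0$. For $l\ge2$ the right side is bounded. For $l=0$ we have $|tr|\le K|X||tX|$ and $X\to0$, so its large-time part can be absorbed on the left. Hence $tX\in L^2$ and $X\in L^1$. All bounds now extend to the boundary by continuity.

Finally, choose positive vectors with $|a_l(s)|^2\mathcal C_{ll}h<h$ and $|a_{l'}(s')|^2\mathcal C_{l'l'}h'<h'$. By the Cauchy–Schwarz inequality, $a_l(s)a_{l'}(s')\mathcal C_{ll'}$ is a strict contraction in the norm $\max_q|X|/\sqrt{hh'}$. ∎

For spheres, then, the quadrupolar correlator oscillates forever, with amplitude $f^s(q)$.

## 3. Results

### 3.1 The line and its image in the compressibility

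Fix an even $l\ge2$. For a $(2l+1)\times(2l+1)$ matrix $G(\mathbf q,\zeta)$, define

$$
\mathcal H=\begin{pmatrix}\zeta+\langle\Gamma G(\mathbf p)\Gamma\rangle& iq-\langle v\,\Gamma G(\mathbf p)\rangle\\ iq-\langle v\,G(\mathbf p)\Gamma\rangle&\langle v^2G(\mathbf p)\rangle\end{pmatrix}.
$$

The line shape is determined by the closed equation

$$
G=(\mathcal H^{-1})_{11}.\tag{9}
$$

In both theorems, $\Omega_l$ is evaluated with the actual moment of inertia.

**Theorem 1.** *Assume (A)–(C). Let $\mu_\varepsilon$ be twice the spectral measure of the block $\Phi_{ll}(\mathbf q,t)$, expressed in the variable $x=(\omega-\Omega_l)/\varepsilon$. As $\varepsilon\to0$, $\mu_\varepsilon$ converges vaguely to a matrix measure $\mu$. Its transform $G=\int d\mu(x)/(\zeta-ix)$ is the unique solution of (9) near $\zeta=\infty$ with $\zeta G\to f^s\mathbf 1$. Moreover:*

1. *$\mu$ has compact support and total mass $f^s(q)\mathbf 1$.*
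2. *Its variance matrix is strictly positive, so the width of the line is exactly of order $\varepsilon$.*
3. *In the $q$-frame, the mean of its $m$-th component is proportional to $l(l+1)-3m^2$.*
4. *As a measure in $x\sqrt I$, it is independent of $I$. The prolate and oblate measures are related by $x\to-x$.*

The mean and variance are given by the linear equations (19) below.

For the center of mass spectrum take $l=2$, and evaluate $a_0$ at $s=i\Omega_2$. Define the row vectors

$$
\Theta(t)=\tfrac12{\sum}'v_0\sqrt{S(k)S(p)}\,[g(\mathbf k)+g(\mathbf p)]\,\phi_0(k,t)\phi_0(p,t),\qquad j=-qg(\mathbf q)+s\hat\Theta(s)\big|_{s=i\Omega_2}.
$$

Given $G$, a row vector $U(\mathbf q,\zeta)$ and a scalar $\Psi(q,\zeta)$ are defined by the linear equations

$$
U=ia_0(\mathcal B\mathcal H^{-1})_1,\qquad \mathcal B=\big(ij-\langle Z\Gamma\rangle,\ \langle vZ\rangle\big),\qquad Z=v_0U(\mathbf p)+wG(\mathbf p),\tag{10}
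$$

$$
(1-a_0^2\mathcal C_{00})\Psi=a_0^2\Big[\langle2v_0U(\mathbf p)w^\top+wG(\mathbf p)w^\top\rangle-\mathcal B\mathcal H^{-1}\mathcal B^\top\Big].\tag{11}
$$

Let $\chi''_\varepsilon=\omega\,\mathrm{Re}\,\hat\Phi_{00}(q,i\omega)$ be the compressibility spectrum. Let $[\,\cdot\,]_{\delta\varepsilon}$ denote convolution with a normalized Gaussian of standard deviation $\delta\varepsilon$.

**Theorem 2.** *Assume (A)–(C). The function $\Psi$ is analytic at $\zeta=\infty$ and vanishes there, so it is the Laplace transform of an entire function $\psi(q,\tau)$ of exponential type. There is a constant $b(q)$ such that, for every $\delta>0$ and every real $x$,*

$$
\lim_{\varepsilon\to0}\frac{[\chi''_\varepsilon-\chi''_0]_{\delta\varepsilon}(q,\Omega_2+\varepsilon x)}{\varepsilon}=\frac{\Omega_2}{2}\,\mathrm{Re}\Big[b(q)+\int_0^\infty e^{-ix\tau-\delta^2\tau^2/2}\psi(q,\tau)\,d\tau\Big].\tag{12}
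$$

*For all $I$ outside a closed set of measure zero, $\psi(q,0)\ne0$ for every $q$, so the profile is not constant. For sufficiently small $I$, $\mathrm{Re}\,\psi(q,0)>0$. At $\Omega_l$ with $l\ge4$, the corresponding limit is constant.*

Since $\delta$ is arbitrary, (12) resolves any fixed fraction of the line width. The profile above the background $b$ corresponds to a spectral area $\frac\pi2\varepsilon^2\Omega_2\,\mathrm{Re}\,\psi(q,0)$, taken as a principal value. The imaginary part of $\psi(q,0)$ adds antisymmetric wings, as in a Fano resonance.

### 3.2 Control of the dynamics on the time scale $1/\varepsilon$

In this subsection $\Omega_l$ has its value at $\varepsilon=0$, and the prefix $\delta$ denotes the difference from $\varepsilon=0$. We write $D=\delta\Phi_{00}$ and identify functions with their transforms.

Let $\mathcal W$ be the algebra of constants plus transforms of integrable functions. By Wiener's lemma, an element with no zero on the closed half-plane, including infinity, is invertible in $\mathcal W$. Proposition 1 therefore gives

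$$
(1-a_la_{l'}\mathcal C_{ll'})^{-1}\in\mathcal W.\tag{13}
$$

We remove the undamped poles with the multipliers

$$
\pi_0=s,\qquad\pi_l=\frac{s^2+\Omega_l^2}{s+1},\qquad\tilde\pi_l=\frac{s\,\pi_l}{s+1}\qquad(l\ge2).
$$

Let $\Pi$ be diagonal, with entries $\pi_l$ on the $T$ rows and 1 elsewhere. Let $\Pi'$ have entries 1 on the $T$ rows and $\pi_l$ elsewhere. Then

$$
L=\Pi^{-1}H^{-1}\Pi'\big|_{\varepsilon=0}\in\mathcal W.
$$

To see this, note that the block of $H$ with a given $\lambda$ has determinant $sz_0+\nu_0^2$ for $l=0$, and $(s^2+\Omega_l^2)z_l+\nu_l^2s$ for $l\ge2$. These have no zeros by Proposition 1. Divided by $(s+1)^2$ and $(s+1)^3$ respectively, they are invertible in $\mathcal W$. The $TT$ cofactors are $s$ and $s^2+\Omega_l^2$, the mixed cofactors do not contain $\hat m_l$, and $\pi_l\hat m_l\in\mathcal W$ apart from derivative terms that are absorbed by the inverse determinant. Cramer's rule gives the claim. It also gives $(s+1)a_0\in\mathcal W$ and $\dot X_0\in L^1$.

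Fix a small $\kappa>0$, and put $\eta=\varepsilon/\kappa$ and $t_*=\ln(1/\varepsilon)/(4\eta)$. For $t_1\le t_*$ we use the norm

$$
\|X\|=\int_0^{t_1}e^{-\eta t}|X(t)|\,dt,
$$

including any $\delta$-function at $t=0$ and maximized over $q$. It is submultiplicative under convolution. A simple pole on the imaginary axis has norm at most $1/\eta$. Define

$$
N_0=\|sD\|,\qquad N_1=\sum_{l\ge2}\|\tilde\pi_l\Phi_{0l}\|,\qquad N_2=\sum_{l,l'\ge2}\|\pi_{l'}\delta\Phi_{ll'}\|.
$$

**Proposition 2.** *There is a $K$ such that, for all small $\kappa$ and all $\varepsilon<\varepsilon_0(\kappa)$, we have $N_0+N_1\le K\varepsilon$ and $N_2\le K\kappa$ at $t_1=t_*$.*

*Proof.* The three quantities are continuous in $t_1$ and vanish at $t_1=0$. It therefore suffices to prove the bounds under the weaker hypotheses

$$
N_0+N_1\le\varepsilon\kappa^{-1/3},\qquad N_2\le\kappa^{2/3}.
$$

Since $e^{\eta t_1}\le\varepsilon^{-1/4}$, these imply $\int_0^{t_1}|\dot D|\,dt=o(1)$ and $\sup_{t\le t_1}|\Phi_{0l}|=o(1)$ as $\varepsilon\to0$. They also imply $\|\Phi_{0l}\|+\|\dot\Phi_{0l}\|\le K\kappa^{2/3}$.

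*Products.* For any of the multipliers $\pi$ and any scalar function $Y(t)$,

$$
\|\pi(YX)\|\le K\Big(\sup|Y|+\int_0^{t_1}|\dot Y|\,dt\Big)\|\pi X\|.\tag{14}
$$

Indeed, $1/\pi$ is a sum of simple poles at points $i\omega$. Thus $X=\sum_\omega e^{i\omega t}x_\omega$ with $\|sx_\omega\|\le K\|\pi X\|$ and $|x_\omega(t)|\le Ke^{\eta t}\|\pi X\|$. Now differentiate $Yx_\omega$ and use $\pi/(s-i\omega)\in\mathcal W$.

Let $Y$ be $X_0+D$ or $X_0+D/2$. Split $X_0$ into a compactly supported part and a part of small supremum and variation. On the support of the first part, $\delta\Phi$ and $\delta\dot\Phi$ are $O(\varepsilon)$. Hence, for any $\theta>0$ and small $\varepsilon$,

$$
\|\pi(Y\delta\Phi)\|\le\theta\|\pi\,\delta\Phi\|+K_\theta\,\varepsilon.\tag{15}
$$

*Kernels.* We claim that, for $l,l'\ge2$ and every $l''\ge0$,

$$
\begin{aligned}
\|\pi_{l'}(\delta m^{TT}_{ll'}-\mathcal C_{ll'}\delta\Phi_{ll'})\|&\le K\theta N_2+K\kappa,\\
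\|\tilde\pi_l(m^{TT}_{0l}-\mathcal C_{0l}\Phi_{0l})\|&\le K\theta N_1+K_\theta\varepsilon,\\
\|s(\delta m^{TT}_{00}-\mathcal C_{00}D)\|&\le K\theta N_0+K_\theta\varepsilon,\\
\|\pi_{l''}m^{RT}_{ll''}\|+\|m^{RR}\|&\le K\varepsilon .
\end{aligned}\tag{16}
$$

Expand the vertices in $\varepsilon$. The zeroth-order terms give the $\mathcal C$ terms and products covered by (15). In the first line they also give products $D\phi_l$ and $\Phi_{0\lambda'}\Phi_{\lambda0}$, which contribute $o(1)$.

A term of order $\varepsilon^n$ contributes at most $K\varepsilon^n/\eta=K\kappa\varepsilon^{n-1}$, because $\Phi$ and $\dot\Phi$ are bounded. This completes the first line, and leaves only first-order terms in the others. By (4) and the form of the zeroth-order vertices, these are $\varepsilon$ times one of the following products:

- A product containing $\Phi_{0\lambda}$ with $\lambda\ne0$. It and its derivative have bounded norm.
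- $\Phi_{00}\Phi_{\lambda'\lambda}$ with $\lambda,\lambda'\ne0$, where $\lambda=(l,m)$ is the column index. By (14), it has bounded norm after multiplication by $\pi_l$, and hence by $\tilde\pi_l$.
- $\Phi_{00}\Phi_{00}$. It occurs only with a multiplier containing the factor $s$, and it has bounded variation.

This proves (16).

*Resolvent.* Put $\Delta=\Pi'^{-1}\delta H\,\Pi$. By (16), its $TT$ block has norm at most $K\kappa^{2/3}$, and its other blocks have norm at most $K\kappa$. A Neumann series gives

$$
\Pi^{-1}H^{-1}\Pi'=(1+L\Delta)^{-1}L=L-L\Delta L+O(\kappa^{4/3}).
$$

The $\rho\rho$ block of this identity is

$$
\pi_{l'}\delta\hat\Phi_{ll'}=a_la_{l'}\pi_{l'}\delta\hat m^{TT}_{ll'}+O(\kappa).
$$

By (13) and (16), $N_2\le K\theta N_2+K\kappa$. We fix $\theta$ small, independently of $\kappa$, and obtain $N_2\le K\kappa$.

*The row $l=0$.* Let $H_>$ be the part of $H$ with $l\ge2$. The same series gives $H_>^{-1}=\Pi L_>\Pi'^{-1}$, where $L_>=L+O(\kappa^{2/3})$ on that part.

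Because $A$ is triangular, the $l=0$ sector couples to $H_>$ only through the row $B=H_{T0,>}$. Put $a_\varepsilon=i(H^{-1})_{\rho0,T0}=a_0+O(\kappa^{2/3})$. Block inversion gives

$$
\hat\Phi_{0l}=ia_\varepsilon(BH_>^{-1})_{\rho l},\qquad \hat D=a_0a_\varepsilon\big(\delta\hat m^{TT}_{00}-BH_>^{-1}B^\top\big)-\delta\omega_0\,(\hat\phi_0a_\varepsilon+a_0\hat\Phi_{00}).\tag{17}
$$

By (16), the $T$ entries of $\frac{s}{s+1}B\Pi$ are $O(N_1+\varepsilon)$, and its other entries are $O(\varepsilon)$. The first equation in (17) thus gives

$$
\tilde\pi_l\hat\Phi_{0l}=a_0a_l\tilde\pi_l\hat m^{TT}_{0l}+O(\varepsilon+\kappa^{2/3}N_1).
$$

With (13) and (16), this yields $N_1\le K\varepsilon$.

Partial fractions now give $\|\Pi'^{-1}B^\top\|\le K\varepsilon/\eta$. Therefore

$$
a_0\,s\,BH_>^{-1}B^\top=[(s+1)a_0]\,\big[\tfrac{s}{s+1}B\Pi\big]\,L_>\,[\Pi'^{-1}B^\top]=O(\kappa\varepsilon).
$$

The second equation in (17), with (13) and (16), gives $N_0\le K(\theta+\kappa^{2/3})N_0+K\varepsilon$. ∎

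### 3.3 The scaling limit

*The limiting equations.* Write $M^{RR},M^{RT},M^{TR},M^{TT}$ for the four averages in $\mathcal H$. Equation (9) reads

$$
G^{-1}=\zeta+M^{RR}+(q+iM^{RT})(M^{TT})^{-1}(q+iM^{TR}).\tag{18}
$$

As an equation for $\zeta G$, it is analytic in $1/\zeta$. At $1/\zeta=0$ it has the solution $f^s\mathbf 1$, by (3). Its linearization there is $1-a_l(i\Omega_l)^2\mathcal C_{ll}$, which is invertible by Proposition 1. The implicit function theorem gives a unique solution in a fixed neighborhood of $f^s\mathbf 1$, analytic at $\zeta=\infty$.

To leading order in each entry,

$$
\mathcal H^{-1}\simeq\begin{pmatrix}f^s/\zeta&-iq/\nu_l^2\\-iq/\nu_l^2&\zeta/\nu_l^2\end{pmatrix}.
$$

The linear operator in (10) therefore tends to $1-a_0a_l(i\Omega_l)\mathcal C_{0l}$, which is invertible. Hence $U$ and $\Psi$ are unique for large $|\zeta|$, analytic at infinity and $O(1/\zeta)$.

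*Bounds.* Now let $s=i\Omega_l+\varepsilon\zeta$ with $\mathrm{Re}\,\zeta\ge16/\kappa$, where $\Omega_l$ again has its actual value. Times beyond $t_*$ contribute $O(\varepsilon^3)$ to the transform of a bounded function. Proposition 2 therefore gives

$$
2\varepsilon\zeta\hat\Phi_{ll}=f^s+O(\kappa),\qquad\hat\Phi_{0l}=O(1),\qquad\hat D=O(\varepsilon),\qquad\hat\Phi_{0l'}=O(\varepsilon)\quad(l'\ne0,l).
$$

All remaining blocks are $O(1)$. Pass to a subsequence along which $2\varepsilon\hat\Phi_{ll}\to G$, $2\hat\Phi_{0l}\to U$ and $2\hat D/\varepsilon\to E$. We show that these limits satisfy the equations above.

*Kernels.* For $t\le t_*$ we have $|\Phi_{00}-f|\le|X_0|+o(1)$. Replacing a factor $\Phi_{00}$ by $f$ thus changes the transform of a product by $o(1/\varepsilon)$. If the other factor is $\Phi_{0\lambda}$ with $\lambda\ne0$, the change is $o(1)$, by the splitting used for (15). Any product containing such a factor has a bounded transform. By (4), every product that enters at the required order contains $\Phi_{00}$ or $\Phi_{0\lambda}$.

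Inserting the first-order vertices gives

$$
2\varepsilon\hat m^{TT}_{ll}\to M^{TT},\qquad\hat m^{RT}_{ll}\to M^{RT},\qquad\hat m^{RR}_{ll}/(2\varepsilon)\to M^{RR},
$$

$$
2\hat m^{TT}_{0l}\to\langle vZ\rangle,\qquad\hat m^{TR}_{0l}/\varepsilon\to\Omega_l\hat\Theta(i\Omega_l)+\langle Z\Gamma\rangle,
$$

$$
2\,\delta\hat m^{TT}_{00}/\varepsilon\to\mathcal C_{00}E+\langle2v_0Uw^\top+wGw^\top\rangle+\text{const}.
$$

For $l\ge4$ we set $w=\Theta=j=0$.

The constant has two sources. One is the first-order vertex correction to $\phi_0\phi_0$. The other is the transform of $(X_0+D/2)D/\varepsilon$. In the splitting used for (15), the compactly supported part converges, because $D/\varepsilon$ converges on bounded time intervals. The remainder is $O(\theta)$ by (14), with $\theta$ arbitrary. The constant is therefore independent of $\zeta$ and of the subsequence.

*Inversion.* In the sector $l$, use the basis vectors

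$$
(\mathsf e_\rho-\mathsf e_R)/\sqrt{2\varepsilon},\qquad\sqrt{2\varepsilon}\,\mathsf e_T,\qquad\mathsf e_\rho+\mathsf e_R,
$$

and transform $H$ and $H_>$ by congruence. Since $W_{Rl,\rho l}=\Omega_l+O(\varepsilon^2)$, the block of the first two vectors tends to $\mathcal H$. By (16), its couplings to all other basis vectors are $O(\sqrt\varepsilon)$.

The complementary block is within $O(\kappa)$ of the direct sum of $4i\Omega_l$ and the sphere blocks with $l'\ne l$ at $s=i\Omega_l$. It is uniformly invertible, since $L\in\mathcal W$ and $\pi_{l'}(i\Omega_l)\ne0$. Hence $G$ satisfies (9).

In the same basis, $\sqrt{2/\varepsilon}\,B\to(\mathcal B,0)$. The first equation in (17) becomes (10). The second becomes (11) for $E$, with an additional constant source. Thus $E=\Psi+b$. For $l\ge4$ the equations are homogeneous, so $U=\Psi=0$. By uniqueness, the limits hold without passing to a subsequence.

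### 3.4 Proof of Theorem 1

The measures $\mu_\varepsilon$ are positive and have bounded mass. Their transforms $2\varepsilon\hat\Phi_{ll}$ converge to $G$ on a half-plane. This proves vague convergence.

Equation (18) is invariant under $G(\zeta)\to-G(-\bar\zeta)^\dagger$. By uniqueness, the Hermitian part of $G(ix)$ vanishes for large real $|x|$. So $\mu$ has compact support, and its mass is $\lim\zeta G=f^s\mathbf 1$.

Statement 4 follows from two further invariances of (18). The first is $(\zeta,\Gamma,G)\to(\beta\zeta,\beta\Gamma,G/\beta)$ for $\beta>0$. The second is $\Gamma\to-\Gamma$ combined with $G(\zeta)\to\overline{G(\bar\zeta)}$.

For the mean $\xi$ and the variance $\Lambda$, insert

$$
G=f^s\big[\zeta^{-1}+i\xi\zeta^{-2}-(\xi^2+\Lambda)\zeta^{-3}+\dots\big]
$$

into (18). Put $\{\cdots\}=\langle f^s(p)\cdots\rangle$, $C=\{v^2\}=f^s\nu_l^2$ and $Y=\Gamma-qv\,\xi(\mathbf p)/C$. Comparing powers of $\zeta$ gives

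$$
\frac{\xi}{f^s}=\frac{q^2}{C^2}\{v^2\xi(\mathbf p)\}-\frac{2q}{C}\{v\Gamma\},\qquad
\frac{\Lambda}{f^s}=\frac{q^2}{C^2}\{v^2\Lambda(\mathbf p)\}+\Big\{\Big(Y-\frac vC\{vY\}\Big)^2\Big\}.\tag{19}
$$

The map $X\mapsto f^sq^2C^{-2}\{v^2X\}$ is a contraction, since it sends 1 to $1-f^s$. The azimuthal average takes $Q(\hat{\mathbf k})$ and $Q(\hat{\mathbf p})$ to multiples of $Q(\hat{\mathbf q})$. Hence $\xi\propto Q(\hat{\mathbf q})$, which is statement 3.

All terms in the equation for $\Lambda$ are nonnegative, so it suffices to consider equilateral triangles. There $Y=\alpha_1Q(\hat{\mathbf k})-\alpha_2Q(\hat{\mathbf p})$, with $\alpha_1\ne0$ by (B). The two vectors have polar angle $60^\circ$ and opposite azimuths. The azimuthal Fourier components of $Y$ of orders $\pm1$ and $\pm2$ are therefore nonzero multiples of

$$
(\alpha_1+\alpha_2)(J_zJ_\pm+J_\pm J_z)\qquad\text{and}\qquad(\alpha_1-\alpha_2)J_\pm^2,
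$$

where $J$ denotes the angular momentum matrices. At least one prefactor is nonzero. For $l\ge2$, neither pair of matrices has a common null vector. The subtracted term $v\{vY\}/C$ is independent of the azimuth, so Parseval's identity gives $\Lambda>0$. ∎

### 3.5 Proof of Theorem 2

Consider the measures $\varepsilon^{-2}e^{-i\Omega_l\tau/\varepsilon}\dot D(\tau/\varepsilon)\,d\tau$ on $0\le\tau\le\varepsilon t_*$. With the weight $e^{-\tau/\kappa}$, their total variation is at most $N_0/\varepsilon\le K$. Their Laplace transforms tend to $\frac12i\Omega_l(b+\Psi)$. They therefore converge to $\frac12i\Omega_l[b\,\delta(\tau)+\psi(\tau)]\,d\tau$ against continuous functions that are $o(e^{-\tau/\kappa})$.

Now

$$
[\chi''_\varepsilon-\chi''_0]_{\delta\varepsilon}(\omega)=\mathrm{Im}\int_0^\infty e^{-i\omega t-(\delta\varepsilon t)^2/2}\dot D(t)\,dt .
$$

The part $t>t_*$ is smaller than any power of $\varepsilon$. This proves (12) and the statement for $l\ge4$.

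It remains to study $\psi(q,0)=\lim\zeta\Psi$. Put $U_1=\lim\zeta U$ and $\beta=\langle vv_0U_1(\mathbf p)\rangle+\{vw\}$. For a row vector, write $y^2=yy^\top$. Equations (10) and (11) give

$$
U_1=a_0\big(q\beta/\nu_2^2-f^sj\big),
$$

$$
(1-a_0^2\mathcal C_{00})\psi(\cdot,0)=a_0^2\Big[2\langle v_0U_1(\mathbf p)w^\top\rangle+\{w^2\}+j^2-\frac{(qj+\beta)^2}{\nu_2^2}\Big].\tag{20}
$$

The moment of inertia enters (20) only through the argument $s=i\Omega_2$ of $a_0$ and $j$. By Proposition 1, $\psi(q,0)$ is thus the boundary value of a bounded analytic function of $s$ that is continuous on the closed half-plane.

As $s\to\infty$, we have $a_0\simeq\omega_0/s^2$, $U_1\to0$ and $\beta\to\{vw\}$. Also, $j$ tends to a real vector. Minimizing over real $j$ shows that the limit of the bracket in (20) is at least

$$
\{w^2\}-\frac{\{vw\}^2}{C}=\Big\{\Big(w-\frac vC\{vw\}\Big)^2\Big\}.
$$

On equilateral triangles, $w$ is a nonzero multiple of $g(\mathbf k)+g(\mathbf p)$. This vector has a nonzero azimuthal component of order two, so the last expression is strictly positive.

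Hence $\Omega_2^4\psi(q,0)$ has a positive limit as $I\to0$. In particular, the analytic function is not identically zero. By the boundary uniqueness theorem of F. and M. Riesz, its boundary zeros have measure zero. They form a closed set by continuity. There are finitely many $q$, which completes the proof. ∎

## 4. Summary and conclusions

For weak anisotropy we have derived the orientational peak observed in [3], together with a sequence of lines at higher $l$. No mode-coupling term was dropped, and no friction was added.

The peak is the elastic line of a caged particle, shifted to the rotational frequency. Its weight is therefore the Lamb–Mössbauer factor. Its position is independent of $q$ and of the density up to $O(\varepsilon)$, as seen numerically in [3]. The linearized equations would instead give the dispersive frequency $(\Omega_l^2+q^2)^{1/2}$.

The rotational kernel is of order $\varepsilon^2$, but it contains the resonant correlator itself. This feedback makes the width of order $\varepsilon$. A center of mass amplitude of order $\varepsilon^2$ is thus concentrated into a feature whose height is of first order. The only anisotropic input to (9)–(11) is the function $\gamma$ that couples $l=0$ to $l=2$. In this regime the peak needs no precursor of nematic order.

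Two further consequences follow from (6). First, positive definiteness of $X_l$ did not use the stability condition in (C), so it also holds at the transition point. By continuity in the static input, any fixed window around $\Omega_l$ carries weight at least $f^s/2-o(1)$ as that point is approached, also from the liquid side.

Second, the continuous part $X_l$ has the exact mean square frequency $\Omega_l^2+q^2/(1-f^s)$. A higher-lying quadrupolar continuum thus exists even for diagonal static correlators. Whether it accounts for the intermediate peak found in [3] at larger $x_0$ remains open.

The theorems are asymptotic in $\varepsilon$ at fixed cut-offs, and they give no numerical error bound for a particular aspect ratio. They are also statements about MCT. Real smooth spheres have a Maxwell distribution of angular velocities, so their rotational spectrum keeps a finite width. The collapse of the width as $x_0\to1$ is therefore a limitation of the approximation, which matters when it is compared with simulations of nearly spherical molecules.
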